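# Irreducible Ramanujan cubical complexes of every regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jordan and Livné constructed infinitely many irreducible Ramanujan $(r_1,\dots,r_g)$-regular cubical complexes when every $r_j-1$ is a prime power. We prove that such complexes exist for all $g\ge2$ and all $r_1,\dots,r_g\ge3$. Our complexes carry irreducible Ramanujan local systems of every rank.

## 1. Introduction

We use the definitions of [JL]. An *$(r_1,\dots,r_g)$-regular cubical complex* $X$ is locally isomorphic to an ordered product $T_1\times\dots\times T_g$ of regular trees of degrees $r_j$. Multiple edges are allowed. The complex is *irreducible* if no finite cover of it is a product of complexes of positive dimension.

Suppose $X$ has parities, the analogue of a bipartition in each direction. For $j\notin I\subset\{1,\dots,g\}$, the $r_j$-regular graph $\mathrm{Gr}_{j,I}(X)$ has the $I$-cubes as vertices and the $(I\cup\{j\})$-cubes as edges. A unitary local system $L$ on $X$ gives a twisted adjacency operator $S_{j,I}$ on this graph. We call $L$ *Ramanujan* if every eigenvalue of every $S_{j,I}$, other than $\pm r_j$, has modulus at most $2\sqrt{r_j-1}$. We call $X$ Ramanujan if its trivial local system is.

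**Previous results.** Jordan and Livné [JL, Theorems 3.3 and 4.1] constructed irreducible Ramanujan local systems on infinitely many irreducible complexes when each $r_j-1$ is a prime power. Blasius [Bl] removed the ramification hypothesis from their arithmetic construction. Further arithmetic examples appear in [RSV, MY, BGV], with the same restriction on the degrees.

For $g=1$ that restriction was removed by Marcus, Spielman and Srivastava [MSS]. Hall, Puder and Sawin [HPS] treated covers and local systems, and Huang, McKenzie and Yau [HMY] treated non-bipartite graphs. Products of these graphs are reducible. To my knowledge, for $g\ge2$ no infinite irreducible family was known outside the prime power case, for example in regularity $(3,7)$.

**Theorem 1.** *Let $g\ge2$ and $r_1,\dots,r_g\ge3$. For all sufficiently large multiples $N_1,\dots,N_g$ of $4$, there is a connected $(r_1,\dots,r_g)$-regular cubical complex $X$ with parities and $N_1\cdots N_g$ vertices such that:*

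1. *$X$ is Ramanujan, and every component of every $\mathrm{Gr}_{j,I}(X)$ has $N_j$, $2N_j$ or $4N_j$ vertices.*
2. *$X$ is irreducible. Indeed, $\pi_1X$ has non-discrete image in $\prod_{j\in J}\operatorname{Aut}T_j$ for every nonempty proper subset $J$.*
3. *For every $m\ge1$, $X$ carries uncountably many non-isomorphic irreducible Ramanujan local systems of rank $m$.*
4. *If $4^g\mid m$, these can be chosen with $H^i(X,L)=0$ for all $i<g$.*
5. *As $\min N_j\to\infty$, $X$ converges to $\prod T_j$ in the Benjamini–Schramm sense.*

By part 1 and the Alon–Boppana theorem, the spectral bound is asymptotically optimal on every component in every direction.

Some additional features of the arithmetic examples are not recovered. Our construction is not explicit and does not give a tower of covers. The graphs $\mathrm{Gr}_{j,I}$ are disconnected, and a vanishing proportion of the edges are double.

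**Method.** We twist a product of graphs along a few double edges. Interlacing supplies one Ramanujan signing of a graph at a time, but the twisting needs three signings $a,b,ab$ simultaneously. We show that good signings have inverse polynomial density, even when selected edges are left free (§4). A sumset theorem of Kelley and Meka then gives $a$ and $b$ (§5).

## 2. Quoted results

In §§2–6 fix $r\ge3$. Put $q=r-1$ and $z=2\sqrt q$, and fix $\tau$ with $(\sqrt q+1)/2<\tau<\sqrt q$. Constants $c,C>0$ depend only on $r$ and $\tau$, and $n$ is large.

An *arc* is an oriented edge. The *successors* of an arc are its $q$ non-backtracking continuations. Let $P$ be the doubly stochastic matrix on arcs that moves to a uniformly random successor.

**(A)** [HMY, Theorems 1.1 and 1.2]. Let $\lambda_2\ge\dots\ge\lambda_n$ be the nontrivial eigenvalues of a uniformly random simple $r$-regular graph on $n$ vertices. Let $\gamma_i$ be the corresponding quantiles of the Kesten–McKay law on $[-z,z]$. For each $\epsilon>0$, with probability $1-o(1)$,
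$$|\lambda_i-\gamma_i|\le n^{-2/3+\epsilon}\min(i,n+1-i)^{-1/3}\quad\text{for all }i.$$
Each of $n^{2/3}(\lambda_2-z)$ and $n^{2/3}(-\lambda_n-z)$ converges in law to a positive multiple of a Tracy–Widom variable, which is negative with probability greater than $0.8$.

**(B)** [MSS]. If $B$ is real symmetric and the $v_i$ are independent finitely supported random real vectors, then $\mathbb E\det(yI+B+\sum v_iv_i^{\mathsf T})$ is real-rooted. If all convex combinations of two monic polynomials of equal degree are real-rooted, the two have a common interlacing.

**(C)** [KM]; see also [BS]. If $\mathcal A\subseteq\mathbb F_2^N$ has density at least $\alpha$, there is an affine subspace $V$ of codimension $O(\log^9(2/\alpha))$ with $|(\mathcal A+\mathcal A)\cap V|\ge(1-\alpha/2)|V|$.

**(D)** Let a matroid and a simple graph have the same finite ground set $F$. Suppose that
$$\operatorname{rk}F-\operatorname{rk}(F\setminus S)\le|S_0|/2$$
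whenever $S_0\subseteq S\subseteq F$ and every element of $S$ has a neighbour in $S_0$. Then some basis contains no two adjacent elements. This is [AB, Theorem 4.5], combined with the bound $\eta\ge\gamma_t/2$ of [Me] for the connectivity of an independence complex in terms of the total domination number.

**(E)** [LP, §3]. Consider a connected bipartite Ramanujan graph on $2n$ vertices. If the bipartition permits a walk from $e$ to $f$ in $j$ steps, then $P^j(e,f)=1/(rn)+O(jq^{-j/2})$.

## 3. Base graphs

Put $D=\log n/(200\log r)$ and $d=\lfloor D/100\rfloor$. A sequence of connected simple bipartite $r$-regular graphs $G$ on $2n$ vertices is *tame* if:

- **(T1)** $G$ is Ramanujan.
- **(T2)** Every connected subgraph with $m\le n^{1/20}$ edges has cycle rank at most $1+m/D$.
- **(T3)** $\operatorname{Tr}P^\ell\le12+n^{o(1)}\ell^3q^{-\ell/2}$, uniformly in $\ell\ge1$.

A cycle is *short* if it has length at most $d$. By (T2), distinct short cycles are more than $90d$ apart, and the $10d$-neighbourhood of a short cycle contains no other cycle. By (T3), at most $n^{1/100}$ cycles have length at most $50d$.

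Let $K$ be a matching with weights $\tau_e\ge1$. For a unitary local system $s$ on $G-K$, such as a signing, let $A_s$ be its adjacency operator. Set
$$M_s(K)=zI-A_s-\Delta_K,$$
where $\Delta_K$ is diagonal, equal to $\tau_e$ at both ends of each $e\in K$ and zero elsewhere. Call $s$ *$K$-good* if $M_s(K)$ is positive definite. Since $2|xy|\le x^2+y^2$,
$$\text{if }K'\subseteq K,\text{ every extension of a $K$-good system to }G-K'\text{ is $K'$-good.}\tag{1}$$

**Lemma 2.** *For large even $n$ there are a tame $G$ and a set $K_1$ of $4(r-2)$ edges of weight $\tau$ such that:*

1. *the $20d$-neighbourhoods of these edges are disjoint trees;*
2. *the unsigned matrix $M_1(K_1)$ has exactly one nonpositive eigenvalue;*
3. *every connected Ramanujan four-sheeted cover of $G$ is tame.*

*Proof.* Let $G$ be the bipartite double cover of a random $r$-regular graph $G_0$ on $n$ vertices. With probability at least $1/2$, the bound in (A) holds with some $\epsilon=o(1)$, and $|\lambda_i|\le z-n^{-0.7}$ for all $i\ge2$. This gives (T1).

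Non-backtracking walks of length $\ell$ are counted by $F_\ell(A)$, where
$$F_\ell(y)=q^{\ell/2}\bigl(U_\ell(y/z)-q^{-1}U_{\ell-2}(y/z)\bigr)$$
and $U_\ell$ is the Chebyshev polynomial of the second kind. The Kesten–McKay mean of $F_\ell$ is zero, and $|F_\ell'|\le C\ell^3q^{\ell/2}$ on $[-z,z]$. Since $\sum|\lambda_i-\gamma_i|\le n^{o(1)}$,
$$q^\ell\operatorname{Tr}P^\ell\le\operatorname{Tr}F_\ell(A)\le3q^\ell+n^{o(1)}\ell^3q^{\ell/2}.$$
This proves (T3) for $G$ and for its four-sheeted covers.

For (T2), work in the configuration model, which is simple with probability bounded below. Consider a connected subgraph with minimum degree at least two, $m\le n^{0.1}$ edges and cycle rank $x+1\ge2$. It can be explored from one vertex by $x+1$ paths, each starting and ending at an already discovered vertex. Specify the ends and length of each path, and the outgoing half-edge at each step. The probability that such a subgraph exists is at most
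$$nr^m(2m^3/n)^{x+1}\le r^mn^{-0.2x}.$$
Sum over the pairs $(m,x)$ with $r^m\le n^{0.05x}$, and prune leaves. With probability $1-o(1)$, every connected subgraph of $G_0$ with $m\le n^{0.1}$ edges has $x\le20m\log r/\log n$. A connected cover of degree at most eight multiplies $x$ by at most eight. This proves (T2) for $G$ and its four-sheeted covers, and hence assertion 3.

Fix such a $G$, and choose the edges of $K_1$ independently and uniformly. Assertion 1 holds with probability $1-o(1)$, by the bound on the number of cycles.

For assertion 2 put $R=(zI-A)^{-1}$. We have
$$n^{-1}\sum_{\lambda\in\operatorname{Spec}G}|z-\lambda|^{-5/4}\le C.$$
Indeed, the extreme $n^{0.1}$ nontrivial eigenvalues of $G_0$ at each end contribute $O(n^{0.1+0.875-1})$. For the rest, (A) places the $i$-th eigenvalue from either end at distance at least $c(i/n)^{2/3}$ from that end.

Hence, by truncation, $1/(z-y)$ can be approximated arbitrarily well by fixed polynomials, simultaneously in $L^1$ of the spectral measures of the graphs $G$ and of the tree. Symmetric matrices satisfy $|B_{uv}|\le(|B|_{uu}+|B|_{vv})/2$. So the restriction of $R$ to the ends of $K_1$ converges in probability to a block diagonal matrix. Each block is the resolvent of the tree on an edge, namely
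$$(\sqrt q\,I-J)^{-1},\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

Now add $t(J-\tau I)$ to $zI-A$ on each of these edges, for $0\le t\le1$. At $t=1$ the result is $M_1(K_1)$. The matrix
$$\sqrt q\,I-J+t(J-\tau I)=(1-t)(\sqrt q\,I-J)+t(\sqrt q-\tau)I$$
is uniformly positive definite. By the matrix determinant lemma, with probability $1-o(1)$ the perturbed matrix is invertible for all $t$. It therefore has the same inertia as $zI-A$. ∎

## 4. Good signings are plentiful

Let $G$ be tame. Choose one edge from each short cycle, give it weight $1$, and call the resulting set $K_0$. Call $K=K_0\cup K'$ *admissible* if $K'$ consists of at most $n^{1/100}$ edges of weight $\tau$, at distance greater than $d$ from each other and from all short cycles.

**Proposition 3.** *For every admissible $K$, a uniformly random signing of $G-K$ is $K$-good with probability at least $n^{-C}$. The constant $C$ does not depend on $K$.*

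*Proof.* For a vertex set $U$, let $\mu(U)$ be the expected determinant of $M_s(K)$ with the rows and columns in $U$ deleted. This is a value of a weighted matching polynomial. We estimate it using the recursion of Heilmann and Lieb [HL], and then use a second moment bound.

Put $h=\lceil4\log_qn\rceil$ and $l=\lfloor d/10\rfloor$, so $h=O(l)$. The function
$$\xi(t)=\frac{1+qt}{1+t}=1+(q-1)\frac t{1+t}\qquad(t>-1)$$
increases to $q$, and $\xi(3/4)>\xi(q^{-1/2})=\sqrt q$. Fix $T\ge4$ with $\xi(T)>\tau\sqrt q$.

**Step 1: the influence of $K$.** An arc is *entering* if its head lies on a short cycle and the arc is not part of that cycle. Let $\omega$ be $3/4$ on the arcs of $K_0$, $T$ on the arcs of $K'$ and on entering arcs, and $0$ elsewhere. Its support has size at most $n^{0.02}$. Let $Q$ be $P$ with the rows of the arcs in $K$ set to zero, and put
$$\psi=\sum_{j=0}^h(1+j/h^2)\,Q^j\omega .$$

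A *hit* is a non-backtracking walk of at most $2l+1$ arcs whose last arc is in $\operatorname{supp}\omega$ and whose earlier arcs are not in $K$. All hits from a vertex $v$ end at the same edge of $K'$ or at the same short cycle.

In the first case the relevant neighbourhood is a tree, so there is only one hit. In the second case it contains a single cycle. A hit then follows the geodesic to that cycle, and either stops on entering it or continues in one of two directions to the edge of $K_0$. Thus there are at most three hits from $v$, and $Q^j\omega\le3Tq^{-l}$ for all $j\ge l$.

Call an arc *active* if it begins a hit of at most $l+1$ arcs. We obtain:

- **(a)** $\psi\le C$ everywhere, and $\psi\le n^{-c}$ on inactive arcs.
- **(b)** At most one arc leaving $v$ is active, unless $v$ lies on a short cycle. In that case only the two arcs of the cycle can be active, and $\psi\le3/4+o(1)$ on both.
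- **(c)** The sum of $\psi$ along any non-backtracking walk in $G-K$ with at most $2h$ arcs is at most $C$.

For (c), split the walk into $O(1)$ pieces of at most $l$ arcs. A hit of at most $l+1$ arcs beginning with an arc of a piece extends backwards to a hit from the first vertex of that piece. There are at most three of the latter, and each contributes a bounded geometric series.

**Step 2: ratios of the $\mu(U)$.** Let $1_U$ be the indicator of the arcs with head in $U$. Define
$$\phi_U=h^{-7}\sum_{j=0}^{2h}(2h-j)P^j1_U,\qquad\beta(i)=n^{-0.95}\max(n^{0.1}-i,-1),$$
$$t(U,e)=\psi(e)-\phi_U(e)+\beta(|U|).$$
Both $\phi_U$ and $|\beta|$ are $O(h^{-5})$. For an arc $e$ with tail in $U$ and head $v$, put
$$x(U,e)=\begin{cases}\tau_e\sqrt q&e\in K,\\0&e\notin K,\ v\in U,\\ \sqrt q\,\mu(U+v)/\mu(U)&\text{otherwise.}\end{cases}$$
We prove by downward induction on $U$ that
$$\mu(U)>0,\qquad\mu(U+v)\le C\mu(U)\ \ (v\notin U),\qquad x(U,e)\le\xi(t(U,e)).\tag{2}$$
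The last inequality is immediate in the first two cases of the definition of $x$. For the full vertex set, $\mu=1$.

Let $v\notin U$. Expansion at $v$ gives
$$\frac{\mu(U)}{\sqrt q\,\mu(U+v)}=2-\frac1q\sum_{f\text{ leaving }v}x(U+v,f).\tag{3}$$
Put $i=|U|$ and $t_f=\psi(f)-\phi_U(f)+\beta(i+1)$. By induction, and because $\phi_{U+v}\ge\phi_U$, we have $x(U+v,f)\le\xi(t_f)$. The right side of (3) is therefore at least
$$\frac{q-1}q\Bigl(1-\sum_f\frac{t_f}{1+t_f}\Bigr),$$
which is at least $c$ by (a) and (b). This proves the first two assertions of (2).

Now let $e\notin K$ go from $U$ to $v$. Its reverse contributes zero to (3). Hence $x(U,e)\le\xi(t')$, where
$$t'=\frac{\sigma}{q(1-\sigma)},\qquad\sigma=\sum_{f\text{ successor of }e}\frac{t_f}{1+t_f}.$$
It remains to show $t'\le t(U,e)$. If $e$ is entering, then $\sigma\le6/7+o(1)$, so $t'\le3+o(1)\le t(U,e)$.

Otherwise at most one successor is active. Number the successors so that the last $q-1$ are inactive. The smooth function $\sigma/(1-\sigma)-\sum t_k$ vanishes when $t_2=\dots=t_q=0$, and its gradient vanishes at the origin. It is therefore $O(\max_{k\ge2}|t_k|\cdot\sum_k|t_k|)$.

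Write $y=P\psi(e)+P\phi_U(e)$ and $\beta'=\beta(i+1)$. The maximum is $O(\min(h^{-4},y+|\beta'|))$, and the sum is $O(y+|\beta'|)$. Their product is $O(h^{-4}y+\beta'^2)$. Thus
$$t'\le(1+Ch^{-4})P\psi(e)-(1-Ch^{-4})P\phi_U(e)+\beta'+C\beta'^2 .$$
Compare coefficients, using $e\notin K$ and $1_U(e)=0$, and then apply (E):
$$(1+Ch^{-4})P\psi(e)\le\psi(e)+2P^{h+1}\omega(e)\le\psi(e)+n^{-0.97},$$
$$(1-Ch^{-4})P\phi_U(e)\ge\phi_U(e)+\frac1{2h^7}\sum_{j=1}^{2h}P^j1_U(e)\ge\phi_U(e)+\frac i{h^7n}.$$
Since $\beta'^2\le n^{-1.7}$,
$$t(U,e)-t'\ge\beta(i)-\beta(i+1)+\frac i{h^7n}-2n^{-0.97}.$$
If $i\le n^{0.1}$, then $\beta(i)-\beta(i+1)=n^{-0.95}$. Otherwise $i/(h^7n)\ge n^{-0.95}$. In both cases the right side is positive, which proves (2).

**Step 3: summing over cycles.** For a cycle $Z$ of $G-K$, let $w(Z)$ be the maximum of $(\mu(U\cup Z)/\mu(U))^2$ over all $U$ disjoint from $Z$. The length $\ell$ of $Z$ exceeds $d$. Add its vertices to $U$ in cyclic order. From (2), $\xi(t)\le\exp((q-1)t)$ and $\sum_{1\le i<\ell}\beta(i)\le1-\ell n^{-0.95}$, we get
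$$w(Z)\le Cq^{-\ell}\exp\Bigl(-\ell n^{-0.95}+2q\sum_{e\in Z}\psi(e)\Bigr).\tag{4}$$

Let $W(e,f)=P(e,f)\exp(2q\psi(f))$ if $e,f\notin K$, and $W(e,f)=0$ otherwise. By (c), $W^j\le CP^j$ entrywise for $j\le2h$, and
$$W^h1\le1+\theta,\qquad\theta=C\sum_{j=1}^hP^j\psi .$$
The mean of $\theta$ is $O(h^2n^{-0.98})$, so $W^h\theta\le n^{-0.96}$ by (E). Hence $u_m=\|W^{mh}1\|_\infty$ satisfies $u_m\le u_{m-1}+n^{-0.96}u_{m-2}$. Also, the entries of $W^j$ are $O(1/n)$ for $h\le j<2h$. It follows that
$$\operatorname{Tr}W^\ell\le C\exp(\ell n^{-0.96})$$
for $\ell\ge h$. For $d<\ell<h$ the same bound follows from (T3). Each oriented cycle is counted $\ell$ times in this trace, so (4) gives
$$\sum_Zw(Z)\le\sum_{\ell\le2n}C/\ell=O(\log n).\tag{5}$$

**Step 4: the probability bound.** Put $p(s)=\det M_s(K)$. The permutation expansion is
$$p(s)=\sum_{\mathcal Z}(-2)^{|\mathcal Z|}\,\mu(V(\mathcal Z))\prod_{e\in E(\mathcal Z)}s_e,$$
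where $\mathcal Z$ runs over families of vertex-disjoint cycles of $G-K$. Orthogonality and (5) give
$$\mathbb Ep^2\le\mu(\emptyset)^2\prod_Z(1+4w(Z))\le n^C\mu(\emptyset)^2.\tag{6}$$

Reveal the signs one at a time. Let $\Phi_i(y)$ be the conditional expectation of $\det(yI+M_s(K))$ after $i$ steps. Let $\mathcal E_i$ be the event that none of $\Phi_0,\dots,\Phi_i$ has a root in $[0,\infty)$. The event $\mathcal E_0$ holds, because $\Phi_0(y)=\sum_Uy^{|U|}\mu(U)$ has positive coefficients.

The matrix $M_s(K)$ is a fixed diagonal matrix plus $\sum_{uv}(\delta_u-s_{uv}\delta_v)(\delta_u-s_{uv}\delta_v)^{\mathsf T}$. By (B), the two possible values of $\Phi_{i+1}$ have a common interlacing. Their second largest roots are therefore at most the largest root of $\Phi_i$. So on $\mathcal E_i\setminus\mathcal E_{i+1}$, the polynomial $\Phi_{i+1}$ has exactly one nonnegative root, and $\Phi_{i+1}(0)\le0$.

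Consequently $\mathbb E[\Phi_i(0)1_{\mathcal E_i}]$ is nondecreasing in $i$. This gives $\mathbb E[p\,1_{\text{good}}]\ge\mu(\emptyset)$. Cauchy–Schwarz and (6) finish the proof. ∎

## 5. Three good signings with product one

**Proposition 4.** *For $G$ and $K_1$ as in Lemma 2, there are signings $a,b$ of $G-K_1$ such that $a$, $b$ and $ab$ are all $K_1$-good. There is also a $K_1$-good local system $\Lambda$ of rank four with $a\otimes\Lambda\cong b\otimes\Lambda\cong\Lambda$.*

*Proof.* Put $G'=G-K_0-K_1$. Let $\mathcal A\subseteq\mathbb F_2^{E(G')}$ be the set of $(K_0\cup K_1)$-good signings, written additively. Let $\alpha=n^{-C}$ be the bound in Proposition 3.

The set $\mathcal A$ is invariant under changing all signs at a vertex. Apply (C) in the quotient by these changes, whose dual is the cycle space of $G'$. We obtain an affine subspace $V\subseteq\mathbb F_2^{E(G')}$ with
$$|(\mathcal A+\mathcal A)\cap V|\ge(1-\alpha/2)|V|.\tag{7}$$
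Its defining linear forms make up a subspace $\mathcal C$ of the cycle space, of dimension $k=O(\log^9n)$. We show that $\mathcal A$ has density at least $\alpha$ in $V$.

For an edge or cycle $Z$, let $N(Z)$ be the subgraph formed by the edges within distance $d$ of $Z$. Call $N(Z)$ a *zone* if $Z$ is a short cycle or an edge of $K_1$. Zones are more than $10d$ apart, and each meets $G'$ in a forest. Let $F$ be the set of edges outside all zones.

No nonzero member of $\mathcal C$ vanishes on $F$. So the coordinate functions on $\mathcal C$ define a matroid of rank $k$ on $F$. Declare two distinct elements of $F$ adjacent if their distance is at most $d$.

We check the hypothesis of (D). We may assume $|S_0|\le2k$. The number $\operatorname{rk}F-\operatorname{rk}(F\setminus S)$ is the dimension of the space of members of $\mathcal C$ that vanish on $F\setminus S$. These are supported in the union $H$ of the graphs $N(e)$, $e\in S_0$, and the zones meeting them. A component of $H$ contains $m\ge2$ elements of $S_0$ and at most $m$ zones. It suffices to show that its cycle rank is at most $m/2$.

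Suppose the rank is at least $\rho=\lfloor m/2\rfloor+1$. The component has a rooted spanning forest with at most $2m$ trees, each of depth at most $2d$. Choose fewer than $2m$ edges completing it to a spanning tree, and $\rho$ further edges. Take these edges together with the paths from their ends to the roots. They form a connected subgraph of cycle rank $\rho$ with at most $15md$ edges. Then (T2) gives $\lfloor m/2\rfloor\le0.15m$, which is false.

By (D), there is a basis $K_2\subseteq F$ whose edges are more than $d$ apart. Give them weight $\tau$. Then $K=K_0\cup K_1\cup K_2$ is admissible. Since $K_2$ is a basis, every signing of $G-K$ has exactly one extension in $V$. Proposition 3 and (1) give $|\mathcal A\cap V|\ge\alpha|V|$.

By (7), $\mathcal A$ meets $\mathcal A+\mathcal A$. Extend the resulting three signings by $+1$ on $K_0$. By (1), this gives $a$, $b$ and $ab$.

Extend $a,b$ also by $+1$ on $K_1$, and let $\widehat G\to G$ be the associated $(\mathbb Z/2)^2$-cover. Its new eigenvalues are those of $A_a$, $A_b$ and $A_{ab}$. They lie in $(-z,z)$, by (1) and bipartiteness. Thus $\widehat G$ is connected and Ramanujan, hence tame.

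Let $\widehat K_1$ be the preimage of $K_1$. By Lemma 2(1), Proposition 3 and (1), there is a $\widehat K_1$-good signing of $\widehat G-\widehat K_1$. Let $\Lambda$ be its direct image on $G-K_1$. It has the same matrix $M$, so it is good. The pullbacks of $a$ and $b$ to $\widehat G$ are trivial local systems, which gives the stated isomorphisms. ∎

## 6. Inserting double edges

**Proposition 5.** *For every large multiple $N$ of $4$, there is a bipartite $r$-regular Ramanujan graph $Y$ on $N$ vertices which is simple apart from four disjoint double edges. Its other edges, called ordinary, form a connected spanning subgraph. These graphs converge locally to the $r$-regular tree.*

*Moreover, $Y$ has signings $a,b$ and a unitary local system $\Lambda$ of rank four, all equal to the identity on the double edges, such that*
$$\|A_L\|<z\quad\text{for }L\in\{a,\ b,\ ab,\ \Lambda,\ a\Lambda,\ b\Lambda,\ ab\Lambda\}.\tag{8}$$
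*This remains true after arbitrary sign changes on the eight edges belonging to double edges.*

*Proof.* Write $N=2n+8$, and colour the two sides of $G$ black and white. To $G-K_1$ add four new black and four new white vertices, paired by double edges. Join each new vertex to $r-2$ ends of $K_1$ of the opposite colour, using each end once. Call the result $Y$. Extend $a,b,\Lambda$ by the identity on all new edges. Local convergence follows from (T3).

Apply $2|xy|\le\tau x^2+\tau^{-1}y^2$ on each edge joining an old vertex to a new one. For any unitary local system $L$ on $Y$, this gives
$$zI-A_L\succeq M_L(K_1)\oplus\Bigl(z-2-\frac{q-1}\tau\Bigr)I.$$
The scalar is positive by the choice of $\tau$. Proposition 4 and bipartiteness give (8), whatever the signs on the double edges. For trivial $L$, Lemma 2(2) shows that at most one eigenvalue is $\ge z$. So $Y$ is Ramanujan.

The quadratic form $M_1(K_1)$ is negative on the indicator of each component of $G-K_1$, since $z<r$ and $\tau\ge1$. By Lemma 2(2), there is only one component. Hence the ordinary edges form a connected spanning subgraph. ∎

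## 7. Proof of Theorem 1

### Construction

For each $j$, apply Proposition 5 with $r_j,N_j$ to get $Y_j,a_j,b_j,\Lambda_j$. Name the double edges of $Y_j$ as $\alpha_j^0,\alpha_j^1,\beta_j^0,\beta_j^1$. Label the two *twin* edges in each by the bits $0$ and $1$. For $1\le j<g$, draw arrows
$$\alpha_j^0\to\beta_{j+1}^0\to\alpha_j^1\to\beta_{j+1}^1\to\alpha_j^0.\tag{9}$$
An edge $e$ *flips* a double edge in exactly the following cases:

- If $e$ is ordinary in $Y_j$, $j<g$ and $a_j(e)=-1$, it flips $\beta_{j+1}^0$ and $\beta_{j+1}^1$.
- If $e$ is ordinary in $Y_j$, $j>1$ and $b_j(e)=-1$, it flips $\alpha_{j-1}^0$ and $\alpha_{j-1}^1$.
- If $e$ has bit $1$ in a double edge $\delta$, and $\delta\to\delta'$, it flips $\delta'$.

Put $\kappa(e,f)=1$ if $e$ flips a double edge containing $f$, and $\kappa(e,f)=0$ otherwise.

An $I$-cube of $X$ is a tuple $x=(x_1,\dots,x_g)$, where $x_j$ is an edge of $Y_j$ for $j\in I$ and a vertex of $Y_j$ otherwise. Its bottom $j$-face replaces $x_j$ by its black end. Its top $j$-face replaces $x_j$ by its white end, and also exchanges $x_k$ with its twin whenever $\kappa(x_j,x_k)=1$.

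The consistency of this definition rests on one observation:

$(*)$ *If an entry $f$ of a cube is flipped by another entry $e$, then neither $f$ nor its twin flips any entry of that cube.*

Indeed, they can flip only the successor of their double edge in (9). That successor lies in the same factor as $e$. It does not contain $e$, because $e$ is either ordinary or in the predecessor.

By $(*)$, exchanging a flipped entry with its twin changes none of the numbers $\kappa(x_j,x_k)$. Hence the face maps commute.

Consider the corner of an $I$-cube $x$ whose white directions form the set $J\subseteq I$. The edge of direction $k$ at this corner has entry $y_k$, obtained by exchanging $x_k$ with its twin $\sum_{j\in J\setminus\{k\}}\kappa(x_j,x_k)$ times. By $(*)$, the map $x\mapsto y$ is an involution. So any edges of distinct directions at a vertex span exactly one cube.

Thus $X$ is an $(r_1,\dots,r_g)$-regular cubical complex. Its one-skeleton is the Cartesian product of the $Y_j$, so it is connected and has parities. Away from the double edges it agrees with $\prod Y_j$. This proves part 5.

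### The spectrum

In $\mathrm{Gr}_{j,I}(X)$, moving along an edge of $Y_j$ can change at most two other coordinates. These are $x_{j+1}$, if it lies in some $\beta_{j+1}^i$, and $x_{j-1}$, if it lies in some $\alpha_{j-1}^i$. So this graph is a disjoint union of Galois covers of $Y_j$ with groups $(\mathbb Z/2)^\nu$, where $\nu\le2$.

Decompose the adjacency operator of each cover by characters. The trivial character gives the adjacency operator of $Y_j$. Each other character gives a signing that equals $a_j$, $b_j$ or $a_jb_j$ on the ordinary edges. By Proposition 5, each cover is connected and Ramanujan. This proves part 1.

### Irreducibility

We use transport across strips of squares, as in the work of Wise [W], Burger–Mozes [BM] and Glasner–Mozes [GM].

Let $|j-k|=1$. Write the corresponding cycle (9) as
$$\delta_0\to\epsilon_0\to\delta_1\to\epsilon_1\to\delta_0,\qquad\delta_i\subset Y_j,\quad\epsilon_i\subset Y_k.$$
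Fix a base vertex of $X$. Choose a based closed walk $w$ in $Y_j$ that crosses $\delta_0$ once, then $\delta_1$ once, and otherwise uses ordinary edges. Choose $w'$ in $Y_k$ in the same way for $\epsilon_0,\epsilon_1$.

The loop $w'$ defines $\gamma\in\pi_1X$. It fixes the base vertex of $T_i$ for every $i\ne k$. Up to inversion, its action on based walks in $T_j$ is obtained by completing rectangles of squares along $w'$.

Consider the infinite walks $www\cdots$ with arbitrary choices of bits. Record the successive bits at $\delta_i$ as a power series $u_i\in\mathbb F_2[[y]]$. Transport across an ordinary edge of $w'$ adds a constant vector to $(u_0,u_1)$.

During transport across $\epsilon_0$, the bit of the transverse edge accumulates the bits met at $\delta_0$, and it is added to each bit met at $\delta_1$. Ordinary edges of $w$ contribute only constants. For $\epsilon_1$, the roles of $\delta_0$ and $\delta_1$ are reversed. Up to additive constants, the two transports are
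$$u_1\mapsto u_1+\frac{u_0}{1+y}\qquad\text{and}\qquad u_0\mapsto u_0+\frac{y\,u_1}{1+y}.$$
Transport along $w'$ is therefore affine, with linear part
$$\begin{pmatrix}1&\frac y{1+y}\\0&1\end{pmatrix}\begin{pmatrix}1&0\\\frac1{1+y}&1\end{pmatrix}.$$
Its trace $y/(1+y)^2$ is transcendental over $\mathbb F_2$. So this matrix has infinite order, and so does the action of $\gamma$ on $T_j$.

Given a nonempty proper subset $J$, choose $j\in J$ and $k\notin J$ with $|j-k|=1$. The image of $\gamma$ in $\prod_{i\in J}\operatorname{Aut}T_i$ has infinite order and lies in a compact vertex stabilizer. Hence the image of $\pi_1X$ is not discrete. If a finite cover of $X$ were a product, one such image would be discrete. This proves part 2.

### Local systems

Let $L_j$ be unitary local systems on the $Y_j$ that are the identity on double edges. Opposite sides of a square of $X$ have equal or twin entries. So $L=L_1\boxtimes\dots\boxtimes L_g$ is a local system on $X$, and it is irreducible if every $L_j$ is.

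The character decomposition above writes $S_{j,I}$ as a direct sum of operators $A_{sL_j}$. Here $s$ equals $1$, $a_j$, $b_j$ or $a_jb_j$ on ordinary edges. For $j=1$, only $1$ and $a_1$ occur.

For part 3, take $L_1=b_1\otimes\mathbb C^m$, and let the other $L_j$ be trivial of rank one. Then $\|S_{1,I}\|<2\sqrt{r_1-1}$ by (8), and the other directions are Ramanujan by part 1.

Perturb $L_1$ slightly on two ordinary edges outside a spanning tree of $Y_1$. The strict inequalities persist, and the other directions are unaffected. Irreducible pairs are open and dense in $U(m)^2$, and the trace is nonconstant on every open subset of $U(m)$. So the perturbations include uncountably many non-isomorphic irreducible systems. This proves part 3.

For part 4, start with $L_1=\Lambda_1\otimes\mathbb C^{m/4^g}$ and $L_j=\Lambda_j$ for $j>1$. Perturb every factor in the same way. By (8), $\|S_{j,I}\|<2\sqrt{r_j-1}$ for all $j\notin I$.

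The total Laplacian on $I$-cochains is a sum of nonnegative partial Laplacians, and for $j\notin I$ the $j$-th one is $r_j-S_{j,I}$ [JL, §§1–2]. It is therefore positive definite whenever $|I|<g$. The Hodge decomposition gives $H^i(X,L)=0$ for $i<g$. ∎

## References

- [AB] R. Aharoni, E. Berger, *The intersection of a matroid and a simplicial complex*, Trans. Amer. Math. Soc. 358 (2006).
- [Bl] D. Blasius, *Hilbert modular forms and the Ramanujan conjecture*, arXiv:math/0511007.
- [BS] T. Bloom, O. Sisask, *The Kelley–Meka bounds for sets free of three-term arithmetic progressions*, arXiv:2302.07211.
- [BGV] I. Bondarenko, R. Grigorchuk, A. Vdovina, *Ramanujan subshifts*, arXiv:2602.22356.
- [BM] M. Burger, S. Mozes, *Lattices in product of trees*, Publ. Math. IHÉS 92 (2000).
- [GM] Y. Glasner, S. Mozes, *Automata and square complexes*, Geom. Dedicata 111 (2005).
- [HPS] C. Hall, D. Puder, W. Sawin, *Ramanujan coverings of graphs*, Adv. Math. 323 (2018).
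- [HL] O. Heilmann, E. Lieb, *Theory of monomer-dimer systems*, Comm. Math. Phys. 25 (1972).
- [HMY] J. Huang, T. McKenzie, H.-T. Yau, *Ramanujan property and edge universality of random regular graphs*, arXiv:2412.20263.
- [JL] B. Jordan, R. Livné, *The Ramanujan property for regular cubical complexes*, Duke Math. J. 105 (2000); arXiv:math/9907214.
- [KM] Z. Kelley, R. Meka, *Strong bounds for 3-progressions*, arXiv:2302.05537.
- [LP] E. Lubetzky, Y. Peres, *Cutoff on all Ramanujan graphs*, Geom. Funct. Anal. 26 (2016).
- [MSS] A. Marcus, D. Spielman, N. Srivastava, *Interlacing families I* and *II*, Ann. of Math. 182 (2015).
- [MY] J. Mendel, J. Yu, *S-arithmetic groups acting simply transitively on products of Bruhat–Tits trees*, arXiv:2305.04448.
- [Me] R. Meshulam, *Domination numbers and homology*, J. Combin. Theory Ser. A 102 (2003).
- [RSV] N. Rungtanapirom, J. Stix, A. Vdovina, *Infinite series of quaternionic 1-vertex cube complexes, the doubling construction, and explicit cubical Ramanujan complexes*, Internat. J. Algebra Comput. 29 (2019).
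- [W] D. Wise, *Complete square complexes*, Comment. Math. Helv. 82 (2007).
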